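# Strong Coresets for Robust Low-Rank Approximation Have Cubic Size

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the size of strong coresets for low-rank approximation in the entrywise $\ell_p$ norm, $1\le p<2$. Such a coreset is a weighted subset of the columns of $A\in\mathbb R^{d\times n}$ that preserves, up to a factor $1\pm\varepsilon$, the cost of every $k$-dimensional subspace. With Euclidean distances, $\widetilde O(k/\varepsilon^2)$ columns suffice. We show that with $\ell_p$ distances the answer is cubic in $k$. For every $\delta>0$, $\widetilde\Omega(k^{3-\delta}/\varepsilon^2)$ columns are necessary when $2^{-\sqrt k}\le\varepsilon\le1/\mathrm{polylog}(k)$, and $\widetilde O(k^3/\varepsilon^2)$ columns always suffice. The lower bound holds in dimension $2k$, and it holds in bits for arbitrary data structures. Its key ingredient is that the $\ell_p$ distance to a subspace can run the local decoder of a Reed–Muller code. We also show that coresets of size $\widetilde O(k)$ must have distortion $\widetilde\Omega(k^{1/p-1/2})$. Finally, we show that sketches avoid paying the cubic factor in every coordinate: a $(1+\varepsilon)$-approximation is possible in one pass with $\widetilde O(dk)\cdot\mathrm{poly}(1/\varepsilon)$ space, plus an additive $\mathrm{poly}(k,1/\varepsilon,\log nd)$.

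## 1 Introduction

Entrywise $\ell_p$ low-rank approximation is a standard robust substitute for principal component analysis. Given $A\in\mathbb R^{d\times n}$, one looks for a subspace $F$ of dimension at most $k$ that minimizes
$$\mathrm{cost}(F)=\sum_{j=1}^n\mathrm{dist}(A_{*j},F)^p,\qquad \mathrm{dist}(x,F)=\min_{f\in F}\|x-f\|_p .$$
The minimum equals the least value of $\|A-X\|_p^p$ over matrices $X$ of rank at most $k$. Approximation algorithms for this problem appear in [2, 3, 4, 5, 6].

When $A$ arrives in a stream or is split among servers, the usual tool is a *strong coreset*: a few weighted columns that preserve $\mathrm{cost}(F)$ for all $F$ at once. In this work we determine how large such a coreset must be.

### 1.1 Background: Strong Coresets in the $\ell_p$ Norm

Suppose $\mathrm{dist}$ is replaced by Euclidean distance, which gives the $\ell_{p,2}$ objective. Coresets are then well understood. Following [7, 8], Lin, Mirrokni and Woodruff [9] obtained size $\widetilde O(k/\varepsilon^2)$ for $1\le p<2$. This matches a lower bound of Li, Wang and Woodruff [10].

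Jiang, Li, Li, Mahankali and Woodruff [1] needed a coreset of size $\widetilde O(k)$ for $\ell_p$ distances, and pointed out that strong coresets were not known for this objective. They passed to the $\ell_{p,2}$ norm instead. This gave a streaming column subset selection algorithm with $\widetilde O(dk)$ space, at the price of an approximation factor $\widetilde O(k^{1/p-1/2})$. Their work raises two questions. How large are strong coresets for $\ell_p$ distances? Can the approximation factor be removed in the same space?

### 1.2 Strong Coresets: Our Results

We answer the first question up to a factor $k^{\delta}$ and logarithms, jointly in $k$ and $\varepsilon$.

| Distance, $1\le p<2$ | Upper bound | Lower bound |
|---|---|---|
| Euclidean | $\widetilde O(k/\varepsilon^2)$ [9] | $\widetilde\Omega(k/\varepsilon^2)$ [10] |
| $\ell_p$ | $\widetilde O(k^3/\varepsilon^2)$ (Theorem 2) | $\widetilde\Omega(k^{3-\delta}/\varepsilon^2)$ (Theorem 1) |

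Theorem 1 is our main result. It requires $\varepsilon\le1/\mathrm{polylog}(k)$, and it rules out every size bound of the form $k^{2.99}\cdot\mathrm{poly}(1/\varepsilon,\log nd)$. The exponent of $k$ is therefore $3$ for every $p\in[1,2)$, although it is $1$ at $p=2$.

Theorem 4 treats coarser accuracy: distortion $D$ requires $\widetilde\Omega(k^{2/p}/D^2)$ columns. So no strong coreset of the size used in [1] has distortion below the factor obtained there, up to logarithms.

### 1.3 Strong Coresets: Our Techniques

The hard instance is a random half of $\widetilde\Theta(k)$ Boolean cubes, placed on disjoint blocks of coordinates. Each cube has about $k^2/\varepsilon^2$ vertices. A query can contain all blocks but one and still have $\Omega(k)$ dimensions to spare. We must therefore show that $O(k)$ spare dimensions can single out an arbitrary subset of about $k^2$ points. A subspace of $\mathbb R^k$ has only $O(k^2)$ parameters, so almost all of them must be used.

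Our first observation is that the $\ell_p$ norm contains a switch. For small $x$, the quantity $\frac12(|c+x|^p+|c-x|^p)$ equals $|x|^p$ when $c=0$, and $1+O(x^2)$ when $c=1$. Since $p<2$, the bit $c$ turns a penalty on $x$ on or off. The bits of a column can thus choose which linear constraints the nearest point of $F$ must obey. This lets a distance computation simulate a branching program whose steps are linear maps.

We then use such a program to look up an entry of a $k\times k$ table. The first half of the address selects a row, which is stored as a Reed–Muller codeword. The second half translates the codeword. Now *every* line through the origin decodes the desired entry as a parity, so the entry affects a norm that averages over all coordinates. A signed combination of queries extracts the parity.

### 1.4 Streaming and Distributed Approximation: Results and Techniques

Storing a coreset as a dense matrix takes $dk^{3-o(1)}$ numbers, but the coreset need not be stored. We sample it online and feed it into a single linear sketch. Theorem 3 then estimates all costs within $1\pm\varepsilon$, in one pass, with leading space term $\widetilde O(dk)\cdot\mathrm{poly}(1/\varepsilon)$. This answers the second question for large $d$, and gives a one-round distributed protocol.

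The output is a general subspace. Column subsets of size $\widetilde O(k)$ cannot come this close to the best rank-$k$ error [2, 4]. Our algorithm stores real numbers, and we make no polynomial-time claim for its final minimization.

### 1.5 Comparison with Earlier Approaches

The closest lower bound is that of [10]. In any norm, the distance to a hyperplane is the absolute value of a linear function, so their $\widetilde\Omega(k/\varepsilon^2)$ bound applies here too. To our knowledge, no bound superlinear in $k$ was known. We borrow from [10] the use of disjoint Boolean cubes and of the Fourier coefficients of $|x|^p$.

Decoding along lines is the textbook local decoder for Reed–Muller codes [11]. Splitting an address into halves, to reach square-root size, is a classical device in circuit complexity [22].

Our upper bounds assemble known tools: sensitivity sampling [12, 13], Lewis weights [14] and their online version [17], and median sketches [15, 16]. Ban et al. [3] introduced the idea of describing a candidate subspace by its rounded median sketch.

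### 1.6 Technical Novelty

- **Computation by distances.** For every $1\le p<2$, a single $\ell_p$ regression simulates a linear branching program, with a loss polynomial in the program's length and independent of its width (Lemma 5).
- **Quadratic capacity.** Local decoding lets $k$ dimensions address $k^{2-\delta}$ independent bits at scale $1/\mathrm{polylog}(k)$ (Lemma 6).
- **Sharp dependence on $\varepsilon$.** The part of the instance responsible for $\varepsilon^{-2}$ enters through an exact symmetry, so the simulation error does not degrade it.

## 2 Problem Setting

We fix $p\in[1,2)$ and take $0<\varepsilon\le1/2$. Constants $c,C$ may depend on $p$ and may change between occurrences. We write $\lg=\log_2$. A *query* is a subspace of dimension at most $k$. For $w\in\mathbb R^n$, let $\mathrm{cost}_w(F)=\sum_jw_j\,\mathrm{dist}(A_{*j},F)^p$.

**Definition 2.1 (Strong Coreset).** A vector $w\ge0$ is a *strong $\varepsilon$-coreset* if $\mathrm{cost}_w(F)=(1\pm\varepsilon)\,\mathrm{cost}(F)$ for every query $F$. It has *distortion $D$* if $\mathrm{cost}(F)\le\mathrm{cost}_w(F)\le D^p\,\mathrm{cost}(F)$ for every query. Its *size* is its number of nonzero entries.

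**Definition 2.2 (Summary).** An *$\varepsilon$-summary* is a randomized encoding of $A$ from which, with probability at least $2/3$, a decoder estimates the costs of all queries simultaneously within a factor $1\pm\varepsilon$. The decoder knows the random bits and has unlimited time.

**Definition 2.3 (Streaming and Distributed Models).** In the column-update model, the columns arrive one at a time and are read once. In the column partition model, they are divided among $s$ servers that send messages to a coordinator.

**Definition 2.4 (Sensitivities).** Let $\mathrm{sens}_j$ be the supremum of $\mathrm{dist}(A_{*j},F)^p/\mathrm{cost}(F)$ over queries of positive cost. For a matrix $Y$ with columns $y_i$, let
$$\tau_j(Y)=\sup_x\frac{|\langle x,y_j\rangle|^p}{\sum_i|\langle x,y_i\rangle|^p},\qquad\text{with }0/0=0 .$$

## 3 Preliminaries

For $x\in\mathbb R^N$, let $\|x\|_{L_p}=N^{-1/p}\|x\|_p$, so that $\|x\|_{L_1}\le\|x\|_{L_p}\le\|x\|_{L_2}$. Let $\mathrm{med}|x|$ be the median of the absolute values of its entries. We scale the symmetric $p$-stable law so that its absolute value has median $1$. Its tails satisfy $\Pr[|X|>T]\le CT^{-p}$.

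We use two geometric facts.

- **Kashin's theorem [18].** There is $c_0>0$ such that for every $W$, some $K\in\mathbb R^{2W\times W}$ satisfies $c_0\|y\|_2\le\|Ky\|_{L_1}\le\|Ky\|_{L_2}=\|y\|_2$ for all $y$.
- **Talagrand's inequality [19].** If $f$ is convex and $\Lambda$-Lipschitz in the Euclidean norm, and $z$ is uniform on $\{0,1\}^N$, then $\Pr[|f(z)-\mathbb Ef(z)|\ge t]\le Ce^{-ct^2/\Lambda^2}$.

The next three lemmas are essentially known. Appendix A gives short proofs.

**Lemma 1 (Linear Sensitivities).** *We have $\sum_j\tau_j(Y)\le\mathrm{rank}(Y)$. Every seminorm $\psi$ satisfies $\psi(y_j)^p\le\tau_j(Y)\sum_i\psi(y_i)^p$.*

**Lemma 2 (Median Sketches).** *Let $\omega\mapsto y(\omega)$ be a vector-valued polynomial of degree at most $2$ in $D\ge1$ real parameters. Let $S$ have $t\ge C(D+\log(1/\gamma))/\delta^2$ rows of independent $p$-stable entries, where $\delta\le1/2$. With probability $1-\gamma$,*
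$$\mathrm{med}|Sy(\omega)|=(1\pm\delta)\|y(\omega)\|_p\quad\text{for all }\omega .$$
*This remains true if the rows are i.i.d. and the entries within a row are only $C\delta^{-p}$-wise independent.*

**Lemma 3 (Parity Coefficient).** *For even $R\ge2$ and uniform $\sigma\in\{\pm1\}^R$, the number $\gamma_R=\mathbb E\big[\sigma_1\cdots\sigma_R\,|\sigma_1+\dots+\sigma_R|^p\big]$ satisfies $|\gamma_R|\ge c/\sqrt R$.*

## 4 A Cubic Lower Bound for Strong Coresets

**Theorem 1 (Cubic Lower Bound).** *For every $p\in[1,2)$ and $\delta>0$ there is $C$ such that the following holds. Let $k\ge C$ and $2^{-\sqrt k}\le\varepsilon\le(\lg k)^{-C}$, and put*
$$N^*=\frac{k^{3-\delta}}{\varepsilon^2\,\lg^C(k/\varepsilon)} .$$

*(a) There is $A\in\{0,\pm1\}^{2k\times n}$ with $n\le k^3/\varepsilon^2$ for which every strong $\varepsilon$-coreset has size at least $N^*$.*

*(b) Every $\varepsilon$-summary for such matrices uses at least $N^*$ bits in the worst case.*

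*Both statements hold even if only queries of dimension exactly $k$ must be answered.*

The proof has three components. First, a *regression cost of size $N$* on $\mathbb R^r$ is a function
$$P(v)=\min_z\|Tv-Uz\|_p^p,$$
where $T$ and $U$ have at most $N$ rows. Queries can imitate any such function on one block of coordinates.

**Lemma 4 (Queries Realize Regression).** *Write $\mathbb R^k=(\mathbb R^r)^B\oplus\mathbb R^N$, and call the copies of $\mathbb R^r$ blocks. Fix a block $b$ and a regression cost $P$ of size $N$. There are subspaces $F_\eta\subseteq\mathbb R^k$ that contain all other blocks and satisfy*
$$\lim_{\eta\to0}\eta^{-p}\,\mathrm{dist}(v,F_\eta)^p=P(v)\quad\text{for every }v\text{ in block }b .$$

Second, a *linear branching program* of length $L$ and width $W$ consists of a unit vector $u_0\in\mathbb R^W$ and $W\times W$ matrices $M_{t,+1},M_{t,-1}$, for $t\in[L]$, of operator norm at most $1$. On input $a\in\{\pm1\}^L$, it outputs
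$$u(a)=M_{L,a_L}\cdots M_{1,a_1}u_0 .$$

**Lemma 5 (Regression Simulates Branching Programs).** *For $L\ge1$ and $0<\xi\le1$ there is $\kappa=\kappa(L,\xi)\in[(c\xi/L)^C,\,1/4]$ with the following property. Take any linear branching program of length $L$ and width $W$. Take any matrix $Q$ with at most $W$ rows such that $\|Qu\|_{L_p}\le\|u\|_2$ for all $u$. Then some regression cost $P$ of size $9LW$ on $\mathbb R^{L+2}$ satisfies*
$$\Big|P(1,a,\theta)-L-\kappa\,\|Qu(a)+\theta\mathbf 1\|_{L_p}^p\Big|\le\kappa\xi\quad\text{for all }a\in\{\pm1\}^L,\ |\theta|\le1 .$$

Third, a program can look up a table whose size is nearly the square of its width.

**Lemma 6 (Table Lookup).** *Let $\mathbb F$ be a field of even order $q$, and let $H\ne\{0\}$ be an additive subgroup with $m|H|\le q-2$. Put $n_0=q^m$ and $2^\ell=|H|^m$. For every $\beta:\{\pm1\}^{2\ell}\to\{\pm1\}$ there is a linear branching program of length $2\ell$ and width $2n_0$ with output $u(a)=x_a/(C_0\sqrt{n_0})$. Here $C_0\ge1$ is an absolute constant, $x_a:\{0,1\}\times\mathbb F^m\to\{\pm1\}$, and*
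$$\prod_{e\in\{0,1\}}\ \prod_{t\in\mathbb F\setminus\{0\}}x_a(e,tv)=\beta(a)\quad\text{for every }v\in\mathbb F^m .$$

*Proof outline for Theorem 1.* Columns are indexed by a block, an address of about $2\lg k$ bits, and a tag of about $2\lg(1/\varepsilon)$ bits. By Lemmas 3–6, signed combinations of queries can test an arbitrary function of the address, multiplied by any character of the tag. Two weight vectors with nearly equal costs are therefore close in a Fourier norm. A random half of the columns is exponentially unlikely to be that close to any fixed vector. Appendix B gives the full proof.

**Corollary 1.** *For the same parameters, a deterministic one-pass algorithm that estimates the optimal rank-$k$ cost within $1\pm\varepsilon$, on all streams of real columns in $\mathbb R^{2k}$, needs $N^*$ bits.*

For $p=2$, by contrast, the $O(k^2)$ entries of $AA^\top$ determine every cost exactly.

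## 5 A Matching Coreset Construction

**Theorem 2 (Cubic Upper Bound).** *Let $\mu_j\ge\mathrm{sens}_j$, let $\Sigma\ge1+\sum_j\mu_j$, and put $\Lambda=Ck^2\varepsilon^{-2}\log^4(2k\Sigma/\varepsilon)$. Keep column $j$ independently with probability $\pi_j=\min(1,\Lambda\mu_j)$, and give it weight $1/\pi_j$. With probability $0.9$, the result is a strong $\varepsilon$-coreset of size at most $20\Lambda\Sigma$.*

*Moreover, $\sum_j\mathrm{sens}_j\le8k+2$. Hence every matrix has a strong $\varepsilon$-coreset of size $O(k^3\varepsilon^{-2}\log^4(2k/\varepsilon))$.*

One factor of $k$ is the total sensitivity. The other two come from the following bound, which does not depend on $d$. Appendix C contains both proofs.

**Lemma 7 (Covering the Queries).** *Let $x_1,\dots,x_m\in\mathbb R^d$. Let $\mathcal H$ consist of those vectors $h=(\mathrm{dist}(x_j,F)^p/\rho^p)_{j\le m}$, for queries $F$ and numbers $\rho>0$, that lie in $[0,1]^m$. For $0<\delta\le1$ there is $\mathcal H_\delta\subseteq\mathcal H$ with*
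$$\log|\mathcal H_\delta|\le Ck^2\delta^{-2}\log^2(2mk/\delta)$$
*such that every $h\in\mathcal H$ has some $h'\in\mathcal H_\delta$ with $|h_j-h'_j|\le\delta(h_j+1/m)$ for all $j$.*

## 6 A Streaming Algorithm and a Distributed Protocol

Assume that $k\le d$, that $n\ge2$ is known, and that $A$ has integer entries bounded by $\mathrm{poly}(nd)$. The parameters $\Delta,\Lambda,m_0$ are set in Appendix D.

> **Algorithm 1: A one-pass summary in the column-update model.**
>
> 1. Draw a $p$-stable matrix $S$ with $t=O(k\log n)$ rows and $d$ columns. Round its entries to multiples of $1/(4d)$. Set $M=\frac12\Delta^{-2t}I$.
> 2. Draw seeds for a $p$-stable matrix $G$ with $O((d+m_0)k/\varepsilon^2)$ independent rows and $dm_0$ columns. Entries within a row are $O(\varepsilon^{-p})$-wise independent. Maintain only $Y=G\,\mathrm{vec}(A')$ for an implicit $d\times m_0$ matrix $A'$, initially zero.
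> 3. When $A_{*j}$ arrives, compute $c_j=4d\,SA_{*j}$ and
> $$\omega_j=\min\big\{1,\max\{1/n,\ (c_j^\top M^{-1}c_j)^{p/2}\}\big\}.$$
> Add $\omega_j^{1-2/p}c_jc_j^\top$ to $M$.
> 4. With probability $\pi_j=\min(1,\,C\Lambda\log(nk)\,\omega_j)$, place $\pi_j^{-1/p}A_{*j}$ in the next free column of $A'$ and update $Y$. Abort if no column is free.
> 5. Answer a query $F$ by $\inf_X\big(\mathrm{med}|Y-G\,\mathrm{vec}(X)|\big)^p$, over $d\times m_0$ matrices $X$ whose columns lie in $F$.

**Theorem 3 (One Pass and One Round).** *Algorithm 1 stores*
$$O\big(dk(\varepsilon^{-2-p}+\log n)\big)+\mathrm{poly}(k,1/\varepsilon,\log nd)$$
*real numbers. With probability at least $2/3$, it answers every query within a factor $1\pm\varepsilon$. In particular, it determines a $(1+O(\varepsilon))$-optimal subspace. In the column partition model, the same guarantee is achieved in one round with $O(s\log 2s)$ times this many numbers communicated.*

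Writing down a subspace already takes $\Omega(dk)$ numbers when $d\ge2k$. By Theorem 1(b), an additive term of the above kind is unavoidable for summaries whose words have polylogarithmically many bits.

## 7 Coresets with Large Distortion

**Theorem 4 (Size versus Distortion).** *For every $k\ge2$ and $D\ge1$, there is a matrix for which every coreset of distortion $D$ has size $\Omega\big(k^{2/p}/(D^2\log k)\big)$.*

The proof, in Appendix E, uses Lemma 4 but no codes.

## 8 Conclusion

Strong coresets for entrywise $\ell_p$ low-rank approximation have size $k^3/\varepsilon^2$, up to a factor $k^\delta$ and logarithms, in the range of Theorem 1. Two questions remain open. For constant $\varepsilon$, our bounds on the exponent of $k$ are $2/p$ and $3$. Also, Theorem 1 does not cover randomized algorithms that output only one good subspace, and we do not know whether these need the additive term in Theorem 3.

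## A Proof of Preliminaries (Section 3)

**Proof of Lemma 1.** For $p\le2$, the Lewis weights bound the $\tau_j(Y)$ from above and sum to $\mathrm{rank}(Y)$ [14]. For the second claim, Hahn–Banach gives $x$ with $\langle x,y_j\rangle=\psi(y_j)$ and $|\langle x,\cdot\rangle|\le\psi$. Apply the definition of $\tau_j$ to this $x$. ∎

**Proof of Lemma 2.** The sets $\{g:|\langle g,y(\omega)\rangle|\le\theta\}$ are defined by two inequalities of degree at most $2$ in the $D+1$ parameters $(\omega,\theta)$. By Warren's bound [21], they have VC dimension $O(D)$. The uniform convergence theorem [20] then shows that, with probability $1-\gamma$, the fraction of rows in each set is within $c\delta$ of its probability.

The stable density is positive and continuous. So for $y(\omega)\neq0$ and $\theta=(1\pm\delta)\|y(\omega)\|_p$, that probability is at least $3c\delta$ above or below $1/2$, respectively, if $c$ is small. This locates the median.

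By [16], replacing independent $p$-stable entries of $g$ by $C\delta^{-p}$-wise independent ones changes $\Pr[\langle g,y\rangle\in I]$ by at most $c\delta$, for every vector $y$ and interval $I$. The same argument therefore covers that case. ∎

**Proof of Lemma 3.** For $0<p<2$ we have $|x|^p=c_p\int_0^\infty(1-\cos\omega x)\,\omega^{-1-p}\,d\omega$ with $c_p>0$. Also $\mathbb E[\sigma_1\cdots\sigma_R\,e^{i\omega\sum\sigma_t}]=(i\sin\omega)^R$. Therefore
$$|\gamma_R|=c_p\int_0^\infty\sin^R(\omega)\,\omega^{-1-p}\,d\omega .$$
The integrand is nonnegative, and $\sin^R\omega\ge1/2$ when $|\omega-\pi/2|\le R^{-1/2}$. ∎

## B The Lower Bound and Full Analysis (Section 4)

### B.1 Queries Realize Regression (Lemma 4)

Pad $T$ and $U$ to $N$ rows. Let $F_\eta$ be spanned by the other blocks and by all vectors that equal $x$ in block $b$, equal $\eta(Tx-Uz)$ in $\mathbb R^N$, and vanish elsewhere. For $v$ in block $b$,
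$$\mathrm{dist}(v,F_\eta)^p=\min_x\ \|v-x\|_p^p+\eta^pP(x).$$
Taking $x=v$ bounds this by $\eta^pP(v)$. Hence a minimizer $x_\eta$ tends to $v$ as $\eta\to0$, and
$$P(x_\eta)\le\eta^{-p}\,\mathrm{dist}(v,F_\eta)^p\le P(v).$$
The function $P^{1/p}$ is a seminorm, so $P$ is continuous. The limit follows. ∎

### B.2 Regression Simulates Branching Programs (Lemma 5)

Let $K$ and $c_0\le1$ be as in Kashin's theorem. Define $\alpha$ and $\kappa$ by
$$\alpha^{2-p}=\frac{\xi}{16L}\Big(\frac{c_0\xi}{4L}\Big)^p,\qquad\kappa=\frac14\Big(\frac{c_0\alpha\xi}{4L}\Big)^p .$$
Then $4L\alpha^2=\kappa\xi$, and $\kappa$ lies in the stated range because $p<2$. Define the switch
$$\Phi(e,y)=\tfrac12\|e\mathbf 1+\alpha Ky\|_{L_p}^p+\tfrac12\|e\mathbf 1-\alpha Ky\|_{L_p}^p .$$
It satisfies $\Phi(0,0)=0$ and
$$\Phi(0,y)\ge(c_0\alpha\|y\|_2)^p,\qquad1\le\Phi(1,y)\le1+\alpha^2\|y\|_2^2 .\tag{1}$$
The first inequality is Kashin's theorem, and the second is convexity of $|\cdot|^p$. For the third, concavity of $x^{p/2}$ gives $\Phi(1,y)\le(1+\alpha^2\|Ky\|_{L_2}^2)^{p/2}$.

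Now set
$$P(1,a,\theta)=\min_{u_1,\dots,u_L}\ \sum_{t=1}^L\sum_{\varsigma=\pm1}\Phi\Big(\frac{1-\varsigma a_t}2,\ u_t-M_{t,\varsigma}u_{t-1}\Big)+\kappa\|Qu_L+\theta\mathbf 1\|_{L_p}^p .$$
The objective is a sum of $p$-th powers of absolute values of at most $8LW+W$ linear forms in $(1,a,\theta,u_1,\dots,u_L)$. So $P$ is a regression cost of size $9LW$.

Call a term *active* if $\varsigma=a_t$. Its first argument is then $0$. The other $L$ terms have first argument $1$. Put $Y=\|Qu(a)+\theta\mathbf 1\|_{L_p}\le2$.

**Upper bound.** Take $u_t=M_{t,a_t}u_{t-1}$. The active terms vanish. Each inactive term has second argument of norm at most $2$. By (1),
$$P\le L+4L\alpha^2+\kappa Y^p=L+\kappa\xi+\kappa Y^p .$$

**Lower bound.** Take any $u_1,\dots,u_L$, and let $E=\sum_t\|u_t-M_{t,a_t}u_{t-1}\|_2$. The matrices are contractions, so $\|u_L-u(a)\|_2\le E$. The inactive terms contribute at least $L$.

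- If $E>\xi/4$, some active term is at least $(c_0\alpha\xi/(4L))^p=4\kappa\ge\kappa Y^p$.
- If $E\le\xi/4$, the last term is at least $\kappa\max(Y-E,0)^p\ge\kappa(Y^p-4E)\ge\kappa Y^p-\kappa\xi$.

In both cases the objective is at least $L+\kappa Y^p-\kappa\xi$. ∎

### B.3 Table Lookup (Lemma 6)

Write $a=(i,l)$, with $\ell$ bits in each half. Identify $i$ with an element of $\mathbb F_2^\ell$. Identify $l$ with an element of $H^m$, using a basis over $\mathbb F_2$. Let $\chi:\mathbb F\to\{\pm1\}$ be a nontrivial additive character.

By interpolation, for each $i$ there is a polynomial $f_i$ on $\mathbb F^m$, of degree less than $|H|$ in each variable, with $\chi(f_i(l))=\beta(i,l)$ for all $l\in H^m$.

Choose independent random signs $\rho_i(y)$ for $y\in\mathbb F^m$. Let $X$ be the $2n_0\times2^\ell$ matrix whose column $i$ is
$$X_i(0,y)=\rho_i(y),\qquad X_i(1,y)=\rho_i(y)\,\chi(f_i(y)).$$
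Each half of $X$ is a matrix of independent signs, and $2^\ell\le n_0$. By the standard norm bound for such matrices, we can fix the signs so that $\|X\|_{\mathrm{op}}\le C_0\sqrt{n_0}$.

The program has three stages.

1. Index $2^\ell$ of the coordinates by $\mathbb F_2^\ell$, and start from the basis vector indexed by $0$. Each of the first $\ell$ steps permutes these coordinates by adding one bit of $i$. This produces the basis vector indexed by $i$.
2. Apply $X/(C_0\sqrt{n_0})$, padded with zero columns. Merge this map into step $\ell$.
3. Each of the last $\ell$ steps translates the argument $y$ by one basis vector of $H^m$, or does nothing, according to one bit of $l$.

All these maps are contractions. The output is $x_a/(C_0\sqrt{n_0})$, where $x_a(e,y)=X_i(e,l+y)$.

In the product of the lemma, the signs $\rho_i$ cancel. What remains is $\chi\big(\sum_{t\ne0}f_i(l+tv)\big)$. The polynomial $t\mapsto f_i(l+tv)$ has degree at most $q-2$, so its values sum to zero over $\mathbb F$. In characteristic $2$, this gives $\sum_{t\neq0}f_i(l+tv)=f_i(l)$. ∎

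### B.4 Proof of Theorem 1

In this subsection constants may also depend on $\delta<1$, and $k$ is sufficiently large. We work in $\mathbb R^k$. Inside $\mathbb R^{2k}$, any subspace of $\mathbb R^k$ can be enlarged to dimension exactly $k$ by unused coordinate vectors, which changes no distance.

**Step 1: The instance.** Let $h=\lceil\lg\lg k\rceil+1$ and $J=\lceil4/\delta\rceil$. Take $q=2^{(J+1)h}$ and $|H|=2^{Jh}$. Let $m$ be the largest integer with $n_0=q^m\le k/\lg^2k$.

Then $1\le m\le\lg k\le2^{h-1}$, so $m|H|\le q/2$ and Lemma 6 applies. Also $q\le(4\lg k)^{J+1}$ and $n_0>k/(q\lg^2k)$. With $L=2\ell$ and $W=2n_0$, we get
$$2^L=n_0^{2J/(J+1)}\ge k^{2-\delta},\qquad L\le2\lg k,\qquad9LW\le k/2 .\tag{2}$$

Let $L'$ be an even integer with $0\le L'\le2\lg(1/\varepsilon)$, to be fixed in Step 3. Put $r=1+L+L'$ and $B=\lfloor k/(2r)\rfloor$. Since $\varepsilon\ge2^{-\sqrt k}$, we have $B\ge k/(4r)$. Let
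$$\mathcal U=[B]\times\{\pm1\}^L\times\{\pm1\}^{L'} .$$
Identify $(b,a,a')\in\mathcal U$ with the column that equals $(1,a,a')$ in block $b$ and vanishes elsewhere. Note that $|\mathcal U|\le k^3/\varepsilon^2$.

Our matrices are subsets $z\in\{0,1\}^{\mathcal U}$. For $g\in\mathbb R^{\mathcal U}$, let $\mathrm{cost}_g$ denote the $g$-weighted cost over all of $\mathcal U$. For $y\subseteq[L']$, put $\chi_y(a')=\prod_{j\in y}a'_j$, and define
$$\hat g(b,a,y)=\mathbb E_{a'}\big[g(b,a,a')\chi_y(a')\big],\qquad\|g\|_*=\mathbb E_{b,a,y}\,|\hat g(b,a,y)| .$$
All expectations are uniform.

**Step 2: Costs control the Fourier norm.** We claim that there is $\Gamma=\lg^{C_1}(k/\varepsilon)$, with $C_1$ depending only on $p$ and $\delta$, such that
$$|\mathrm{cost}_g(F)|\le2\varepsilon\,\mathrm{cost}_{\mathbf 1}(F)\ \text{ for all }F\quad\Longrightarrow\quad\|g\|_*\le\Gamma\varepsilon .\tag{3}$$

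Fix $b$ and $y$. Let $\beta(a)$ be the sign of $\hat g(b,a,y)$, and take the program of Lemma 6 for $\beta$. Let $R=2(q-1)+L'$, which is even, and let $\lambda=1/(C_0R)$.

Consider sign vectors $\sigma\in\{\pm1\}^R$, indexed by the pairs $(e,t)\in\{0,1\}\times(\mathbb F\setminus\{0\})$ and by $j\in[L']$. Define
$$(Q_\sigma u)(v)=\frac{\sqrt{n_0}}R\sum_{e,t}\sigma_{e,t}\,u(e,tv)\quad(v\in\mathbb F^m),\qquad\theta_\sigma(a')=\lambda\Big(\sum_{j\in y}\sigma_ja'_j+\sum_{j\notin y}\sigma_j\Big).$$
Each map $v\mapsto tv$ is a bijection, so the triangle inequality gives $\|Q_\sigma u\|_{L_2}\le\|u\|_2$. Also $|\theta_\sigma|\le1$, and $\theta_\sigma$ is linear in $(1,a')$.

Apply Lemma 5 to $Q_\sigma$ with $\xi=\lambda^p|\gamma_R|/2\le1$, and call the result $P_\sigma$. It depends only on the signs $\sigma_{e,t}$, and on the relevant inputs it is at most $L+5\kappa\le2L$.

The function $(1,a,a')\mapsto P_\sigma(1,a,\theta_\sigma(a'))$ is a regression cost of size at most $k/2\le k-Br$. Lemma 4 and the hypothesis of (3) therefore give
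$$\Big|\mathbb E_{a,a'}\big[g(b,a,a')\,P_\sigma(1,a,\theta_\sigma(a'))\big]\Big|\le4L\varepsilon\quad\text{for every }\sigma .\tag{4}$$

Let $\mathrm{par}(\sigma)$ be the product of all $R$ signs, and put
$$\Psi(a,a')=\mathbb E_\sigma\big[\mathrm{par}(\sigma)\,P_\sigma(1,a,\theta_\sigma(a'))\big].$$
Substituting $\sigma_ja'_j$ for $\sigma_j$, for $j\in y$, gives the exact identity
$$\Psi(a,a')=\chi_y(a')\,\Psi(a,\mathbf 1).$$

By Lemma 6, every coordinate of $Q_\sigma u(a)+\theta_\sigma(\mathbf 1)\mathbf 1$ has the form $\lambda\langle\sigma,x\rangle$, where $x\in\{\pm1\}^R$ is independent of $\sigma$ and has product $\beta(a)$. For such an $x$,
$$\mathbb E_\sigma\big[\mathrm{par}(\sigma)\,|\langle\sigma,x\rangle|^p\big]=\gamma_R\,\beta(a).$$
The constant $L$ in Lemma 5 averages to zero against $\mathrm{par}(\sigma)$. Thus $|\Psi(a,\mathbf 1)-\kappa\lambda^p\gamma_R\beta(a)|\le\kappa\xi$. By the choice of $\xi$,
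$$\mathrm{sign}(\gamma_R)\,\beta(a)\,\Psi(a,\mathbf 1)\ge\kappa\xi .$$

Multiply the expectation in (4) by $\mathrm{par}(\sigma)$ and average over $\sigma$. We obtain
$$\kappa\xi\,\mathbb E_a|\hat g(b,a,y)|\le\Big|\mathbb E_a\big[\hat g(b,a,y)\,\Psi(a,\mathbf 1)\big]\Big|\le4L\varepsilon .$$
By Lemmas 3 and 5, $4L/(\kappa\xi)\le(CLR)^C\le\lg^{C_1}(k/\varepsilon)$. Averaging over $b$ and $y$ proves (3).

**Step 3: A random subset is far from any fixed vector.** If the constant in the theorem exceeds $C_1$, then $16\Gamma\varepsilon\le1$ for large $k$. Let $L'$ be the largest even integer such that $M=2^{L'}$ satisfies $\sqrt M\le1/(16\Gamma\varepsilon)$. Then $M\ge(32\Gamma\varepsilon)^{-2}$, and (2) gives
$$|\mathcal U|=B\,2^LM\ge\frac{k^{3-\delta}}{\varepsilon^2\lg^{O(1)}(k/\varepsilon)} .\tag{5}$$

Fix $w\in\mathbb R^{\mathcal U}$, and let $z\in\{0,1\}^{\mathcal U}$ be uniform. The vectors $z$ and $\mathbf 1-z$ have the same distribution. The triangle inequality and Khintchine's inequality give
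$$\mathbb E\|z-w\|_*\ge\tfrac12\,\mathbb E\|2z-\mathbf 1\|_*\ge\frac1{2\sqrt{2M}} .$$
By Cauchy–Schwarz and Parseval, $\|g\|_*\le\|g\|_2/\sqrt{M|\mathcal U|}$. So $z\mapsto\|z-w\|_*$ is convex and $(M|\mathcal U|)^{-1/2}$-Lipschitz. Since $2\Gamma\varepsilon\le1/(8\sqrt M)$, Talagrand's inequality yields
$$\Pr_z\big[\|z-w\|_*\le2\Gamma\varepsilon\big]\le Ce^{-c|\mathcal U|} .\tag{6}$$

**Step 4: Counting.** For (b), fix the randomness so that the summary is correct on at least $2/3$ of the subsets $z$. If two such subsets $z,z'$ receive the same string, then
$$|\mathrm{cost}_z-\mathrm{cost}_{z'}|\le\varepsilon(\mathrm{cost}_z+\mathrm{cost}_{z'})\le2\varepsilon\,\mathrm{cost}_{\mathbf 1}.$$
By (3), $\|z-z'\|_*\le\Gamma\varepsilon$. By (6), each string therefore serves at most a fraction $Ce^{-c|\mathcal U|}$ of all subsets. Hence $\Omega(|\mathcal U|)$ bits are needed.

For (a), suppose that every $z$ has a strong $\varepsilon$-coreset $w$ of size at most $N$. By (3), $\|z-w\|_*\le\Gamma\varepsilon$. All columns have equal norm, so the query $F=\{0\}$ shows that $\sum_jw_j\le2|\mathcal U|$.

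Round the weights down to multiples of $\varepsilon$. Since $\|\cdot\|_*\le\|\cdot\|_\infty$, the rounded vector is within $2\Gamma\varepsilon$ of $z$. There are at most $(3|\mathcal U|^2/\varepsilon)^N$ rounded vectors. A union bound with (6) forces $N=\Omega(|\mathcal U|/\lg(k/\varepsilon))$.

Both claims now follow from (5), after increasing $C$. ∎

### B.5 Proof of Corollary 1

After the columns of $z$, append $\Lambda f_1,\dots,\Lambda f_k$, where $f_1,\dots,f_k$ is a basis of a $k$-dimensional subspace $F$. The optimal cost is at most $\mathrm{cost}_z(F)$. So as $\Lambda\to\infty$, the optimal subspaces converge to $F$, and the optimal cost converges to $\mathrm{cost}_z(F)$.

Two subsets that lead to the same memory state produce the same outputs for every $F$ and $\Lambda$. They therefore satisfy $|\mathrm{cost}_z-\mathrm{cost}_{z'}|\le2\varepsilon\,\mathrm{cost}_{\mathbf 1}$, and Step 4 applies. ∎

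## C The Coreset Construction and Full Analysis (Section 5)

### C.1 Covering the Queries (Lemma 7)

**Step 1: A bounded description.** Let $F^*$ minimize $\max_j\mathrm{dist}(x_j,F^*)$ over queries, and let $\rho^*$ be the minimum. Write $x_j=b_j+\rho^*r_j$, with $b_j\in F^*$ and $\|r_j\|_p\le1$.

Choose a maximum-volume basis among the $b_j$, and pad it with zeros to a $d\times k$ matrix $V$. By Cramer's rule, $b_j=Vv_j$ with $\|v_j\|_\infty\le1$. The vectors $r_j$ and $v_j$ are fixed from now on.

Let $h\in\mathcal H$ come from $(F,\rho)$, and put $d_j=h_j^{1/p}$. We have $\lambda:=\rho^*/\rho\le1$, and every column of $V$ is within $2\rho$ of $F$. So $V/\rho$ is congruent modulo $F$ to a matrix $E$ whose columns have norm at most $2$. Hence $d_j=\mathrm{dist}(\lambda r_j+Ev_j,F)$.

Let $U$ be an Auerbach basis of $F$, padded with zeros to $k$ columns. Its columns have norm at most $1$, and every $f\in F$ equals $Uz$ with $\|z\|_\infty\le\|f\|_p$. The point of $F$ nearest to $\lambda r_j+Ev_j$ has norm at most $2k+2$. Therefore
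$$d_j=\min_{\|z\|_\infty\le4k}\|\lambda r_j+Ev_j-Uz\|_p .$$

**Step 2: Sketching and rounding.** Put $\delta'=\delta/8$ and $\zeta=\delta'/(8k^2m)$. Round $\lambda$ to a multiple $\tilde\lambda$ of $\zeta$. Let $S$ be $p$-stable with $t=O((k+\log m)/\delta^2)$ rows.

Say that $S$ *serves* $h$ if both of the following hold:

- $\mathrm{med}|S\,\cdot|$ is $(1\pm\delta')$-accurate on $\tilde\lambda r_j+Ev_j-Uz$, for all $j$ and $z$;
- all entries of $SE$ and $SU$ are at most $Ctk$ in absolute value.

By Lemma 2 and the tail bound, $S$ serves $h$ with probability at least $1/2$. In that case, round $SE$ and $SU$ entrywise to multiples of $\zeta$, obtaining $\tilde E$ and $\tilde U$. Call $(\tilde\lambda,\tilde E,\tilde U)$ the *code* of $h$. There are at most $(Ctk/\zeta)^{2tk+1}$ codes.

The matrix $S$ and the code determine
$$\tilde d_j=\min_{\|z\|_\infty\le4k}\mathrm{med}|\tilde\lambda Sr_j+\tilde Ev_j-\tilde Uz| .$$
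The median is $1$-Lipschitz in the supremum norm, so $|\tilde d_j-d_j|\le\delta'd_j+7k^2\zeta\le\delta'(d_j+1/m)$.

**Step 3: Packing.** Suppose $S$ serves $h$ and $h'$, and they have the same code. Since $p\le2$ and all entries lie in $[0,1]$, Step 2 gives
$$|h_j-h'_j|\le4\delta'\big(\max(h_j,h'_j)+1/m\big)\quad\text{for all }j .$$
Call two vectors *close* if they satisfy this inequality.

In any finite family with no two members close, some $S$ serves half of the members, and those members have distinct codes. So the family has at most twice as many members as there are codes. Let $\mathcal H_\delta$ be a maximal such family. Every $h$ is close to one of its members, and closeness implies $|h_j-h'_j|\le8\delta'(h_j+1/m)$. ∎

### C.2 Proof of Theorem 2

**Total sensitivity.** We follow [12]. Write $A_{*j}=b_j+r_j$, where $b_j$ is the nearest point in an optimal subspace, and let $\mathrm{OPT}=\sum_j\|r_j\|_p^p$. Every query satisfies $\sum_j\mathrm{dist}(b_j,F)^p\le4\,\mathrm{cost}(F)$. Lemma 1, applied to the seminorm $\mathrm{dist}(\cdot,F)$, gives
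$$\mathrm{sens}_j\le2\|r_j\|_p^p/\mathrm{OPT}+8\,\tau_j([b_1\cdots b_n]).$$
The first term is absent if $\mathrm{OPT}=0$. Summing over $j$ gives at most $2+8k$.

**Sampling.** Queries of cost zero are preserved automatically. Over the remaining queries, let
$$\mathcal E=\sup_F\big|\mathrm{cost}_w(F)/\mathrm{cost}(F)-1\big| ,$$
which is a bounded random variable. Let $J$ be the set of kept columns with $\pi_j<1$, and let $m=|J|$. For $j\in J$, put
$$h_F(j)=\frac{\Lambda\,\mathrm{dist}(A_{*j},F)^p}{\pi_j\,\mathrm{cost}(F)}\in[0,1].$$
By symmetrization, with independent signs $\sigma_j$,
$$\mathbb E\,\mathcal E\le\frac2\Lambda\,\mathbb E\sup_F\Big|\sum_{j\in J}\sigma_jh_F(j)\Big| .$$

Condition on $J\ne\emptyset$, and set $Z=\Lambda(1+\mathcal E)\ge1$. Then $\|h_F\|_2^2\le\|h_F\|_1\le Z$. Lemma 7 applies to the points $(\Lambda/\pi_j)^{1/p}A_{*j}$.

Let $h_F^{(i)}$ be the approximant at scale $2^{-i}$, for $0\le i\le I=\lceil\lg(1/\varepsilon)\rceil+9$. Then
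$$\|h_F-h_F^{(i)}\|_2\le2^{1-i}\sqrt Z,\qquad\|h_F-h_F^{(I)}\|_1\le2^{1-I}Z .$$

Put $h_F^{(-1)}=0$. Each increment $h_F^{(i)}-h_F^{(i-1)}$ has Euclidean norm $O(2^{-i}\sqrt Z)$, and it takes at most $\exp(C4^ik^2\log^2(2mk/\varepsilon))$ values as $F$ varies. The maximal inequality for Rademacher sums bounds the conditional expectation of the supremum by
$$2^{1-I}Z+CIk\sqrt Z\,\log(2mk/\varepsilon).$$

Now average over $J$, using Cauchy–Schwarz, Jensen's inequality and $\mathbb Em\le\Lambda\Sigma$. We get
$$\mathbb E\,\mathcal E\le\frac{\varepsilon}{128}(1+\mathbb E\,\mathcal E)+\frac{CIk\log(2\Lambda\Sigma k/\varepsilon)}{\sqrt\Lambda}\sqrt{1+\mathbb E\,\mathcal E} .$$
If the constant in $\Lambda$ is large enough, the right side is at most $\frac\varepsilon{40}(1+\mathbb E\,\mathcal E)$. Hence $\mathbb E\,\mathcal E\le\varepsilon/20$. Markov's inequality, applied to $\mathcal E$ and to the number of kept columns, completes the proof. ∎

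## D The Streaming Algorithm and Full Analysis (Section 6)

**Lemma 8 (Sensitivities from a Sketch).** *With probability $0.99$, the matrix $S$ of Algorithm 1 has entries bounded by $\mathrm{poly}(nd)$, and $\mathrm{sens}_j\le C\log(nk)\,\tau_j(SA)$ for all $j$.*

*Proof.* The entry bound follows from the stable tail bound. Fix $j$, and a query $F$ that attains at least half of $\mathrm{sens}_j$. Let $S_0$ be a group of $t_0=Ck$ rows of $S$. Rounding changes each coordinate of $S_0y$ by at most $\|y\|_1/(8d)\le\|y\|_p/8$.

By Lemma 2 with $\delta=1/2$, with probability $0.9$,
$$\mathrm{dist}(S_0A_{*j},S_0F)^p\ge c\,t_0\,\mathrm{dist}(A_{*j},F)^p .$$

Let $r_i$ be the residual of column $i$ against $F$. Before rounding, each coordinate of $S_0r_i$ is $\|r_i\|_p$ times a stable variable. With probability $0.95$, the $p$-th powers of the absolute values of these $nt_0$ variables are all at most $Cnt_0$. Truncated at that level, each has mean $O(\log nk)$. By Markov's inequality, with probability $0.9$,
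$$\sum_i\mathrm{dist}(S_0A_{*i},S_0F)^p\le\sum_i\|S_0r_i\|_p^p\le Ct_0\log(nk)\,\mathrm{cost}(F).$$

When both events hold, Lemma 1 gives $\tau_j(SA)\ge\tau_j(S_0A)\ge c\,\mathrm{sens}_j/\log(nk)$. With $O(\log n)$ independent groups, every $j$ has a successful group. ∎

Choose $\Delta=\mathrm{poly}(nd)$ so that, on this event, the integer matrix $N=4d\,SA$ has operator norm at most $\Delta$. The next lemma is a regularized form of the analysis in [17].

**Lemma 9 (Online Lewis Weights).** *We have $\tau_j(SA)\le2\omega_j$ for all $j$, and $\sum_j\omega_j=O(t^2\log nd)$.*

*Proof.* Let $M_j$ be the value of $M$ after column $j$. Take a nonzero $x$ in the column span of $N$, and put $Q=x^\top M_nx$. For every $j$,
$$\langle x,c_j\rangle^2\le\omega_j^{2/p}Q .\tag{7}$$
If $\omega_j<1$, this is Cauchy–Schwarz with respect to $M_{j-1}\preceq M_n$. If $\omega_j=1$, it holds because $c_jc_j^\top\preceq M_n$.

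The product of the nonzero eigenvalues of $NN^\top$ is a positive integer, so each of them is at least $\Delta^{-2t}$. Hence $x^\top M_0x\le\frac12\sum_j\langle x,c_j\rangle^2\le Q/2$. Using (7),
$$Q/2\le\sum_j\omega_j^{1-2/p}\langle x,c_j\rangle^2\le Q^{1-p/2}\sum_j|\langle x,c_j\rangle|^p .$$
Combining this with (7) gives $|\langle x,c_j\rangle|^p\le\omega_jQ^{p/2}\le2\omega_j\sum_i|\langle x,c_i\rangle|^p$, which is the first claim.

Whenever $\omega_j>1/n$, we have $\det M_j/\det M_{j-1}\ge1+\omega_j\ge2^{\omega_j}$. Also $\|M_n\|_{\mathrm{op}}\le1+n\Delta^2$. Therefore $\sum_j\omega_j\le1+\lg(\det M_n/\det M_0)=O(t^2\log nd)$. ∎

**Proof of Theorem 3.**

*Approximation factor.* Condition on the event of Lemma 8. The numbers $\mu_j=C\log(nk)\,\omega_j$ bound the sensitivities. They are independent of the sampling coins, and they sum to at most $\Sigma-1$ for a known $\Sigma=k^2\,\mathrm{polylog}(nd)$.

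Take $\Lambda$ from Theorem 2 with accuracy $\varepsilon/8$, and let $m_0=\lceil20\Lambda\Sigma\rceil$. With probability $0.9$, the algorithm does not abort and $A'$ preserves all costs within $1\pm\varepsilon/8$.

The matrix $G$ is independent of $A'$. Apply Lemma 2 to $\mathrm{vec}(A'-UV)$, which has degree $2$ in $(d+m_0)k$ parameters. With probability $0.99$,
$$\mathrm{med}|Y-G\,\mathrm{vec}(X)|=(1\pm\varepsilon/8)\|A'-X\|_p$$
for all $X$ of rank at most $k$. Minimizing over $X$ with columns in $F$ proves the guarantee.

*Space complexity.* The matrices $S$ and $M$ take $O(dk\log n+k^2\log^2n)$ numbers. The sketch $Y$ takes $O((d+m_0)k/\varepsilon^2)$ numbers.

Each row of $G$ needs a seed of $K=O(\varepsilon^{-p})$ numbers. Indeed, for independent uniform $\alpha_0,\dots,\alpha_{K-1}\in[0,1)$, the values $\sum_i\alpha_ij^i\bmod1$ at distinct positive integers $j$ are $K$-wise independent and uniform, since Vandermonde matrices are nonsingular. Applying the quantile function makes them $p$-stable. As $m_0=\mathrm{poly}(k,1/\varepsilon,\log nd)$, the space bound follows.

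*Communication cost.* Each server runs $O(\log 2s)$ independent copies of the algorithm on its own columns, and sends their sketches and seeds. With probability $2/3$, at every server a majority of the copies are correct on all queries. The coordinator takes the median answer for each server and adds the results. ∎

## E Coresets with Large Distortion (Section 7)

**Proof of Theorem 4.** Let $K=\lfloor k/2\rfloor$ and $r=\lceil CD^2K^{2-2/p}\log k\rceil$.

If $r>k/4$, the claimed bound is $O(k)$. The identity matrix $I_k$ then suffices, because the span of all but one of its columns detects a missing column.

Otherwise, random signs give vectors $\phi_1,\dots,\phi_K\in\{\pm r^{-1/2}\}^r$ with
$$|\langle\phi_i,\phi_j\rangle|\le\frac{K^{1/p-1}}{8D}\quad\text{for }i\ne j .$$
Place a copy of these vectors in each of $B=\lfloor k/(2r)\rfloor$ blocks.

Suppose a coreset $w$ of distortion $D$ keeps only a set $I$ of at most $K/2$ vectors in some block. Lemma 4 with $P(v)=\|v\|_p^p$ shows that their total weight is at most $D^pK$. Now apply Lemma 4 with
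$$P(v)=\min_{z\in\mathbb R^I}\ \|z\|_p^p+(8D)^p\Big\|v-\sum_{i\in I}z_i\phi_i\Big\|_p^p ,$$
which has size $|I|+r\le k/2$.

For $i\in I$, we have $P(\phi_i)\le1$. For $j\notin I$ and any $z$, Hölder's inequality gives
$$1=\langle\phi_j,\phi_j\rangle\le\frac{\|z\|_p}{8D}+\Big\|\phi_j-\sum_{i\in I}z_i\phi_i\Big\|_p .$$
One of the two terms is at least $1/2$, so $P(\phi_j)\ge(4D)^p$.

In the limit of Lemma 4, the true cost is thus at least $2D^pK$, while the coreset cost is at most $D^pK$. This contradicts $\mathrm{cost}\le\mathrm{cost}_w$. Every block therefore retains more than $K/2$ columns, and the coreset has size at least
$$BK/2=\Omega(k^2/r)=\Omega\big(k^{2/p}/(D^2\log k)\big).\qquad∎$$
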